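\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qu}[thm]{Question}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sf}{S^{2n-1}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\dH}{\dim_{\mathcal{H}}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\begin{document}

\title{Curvature and dimension in the F. and M. Riesz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

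\begin{abstract}
A measure with antisymmetric wave front set is absolutely continuous. We study what remains of this theorem when the spectrum may approach its reflection. We give a necessary and sufficient condition for the F. and M. Riesz theorem to hold in an open cone, and we use Besicovitch sets to show that curvature of the boundary destroys it. In particular, if $n\geq 3$ and a smooth hypersurface splits $\R^n$ into two opposite cones, then the theorem holds only when they are half-spaces. On the complex sphere we determine all finite unions of sectors for which it holds. We also prove that nearly conic antisymmetry still forces Hausdorff dimension at least $n/2$, and that this bound is sharp.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the limits of the microlocal approach to singular measures. That approach rests on two properties of the spectrum. The first is a gap. Ayoush and Wojciechowski \cite{AW} showed that a measure whose wave front set misses a $k$--dimensional subspace has dimension at least $k$. The second is antisymmetry. Brummelhuis \cite{Br} showed that a measure whose wave front set is disjoint from its reflection is absolutely continuous. For gaps the conic shape is inessential, since by \cite{RW} it is enough that the gap widens, however slowly. We ask whether the same is true of antisymmetry. The wave front set cannot decide this, because it is a closed cone.

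For a finite complex measure $\mu$ on $\R^n$ we write $\spec(\mu)$ for the support of $\hat\mu(\xi)=\int e^{-2\pi i\xi\cdot x}d\mu(x)$. A closed set $A$ is a \emph{Riesz set} if every $\mu$ with $\spec(\mu)\subset A$ is absolutely continuous. Cones are always subsets of $\R^n\setminus\{0\}$.

\begin{definition}
A closed set $A$ \emph{recedes into} an open cone $\Gamma$ if $\dist(\xi,\R^n\setminus\Gamma)\to\infty$ as $\xi$ tends to infinity in $A$. We call $\Gamma$ a \emph{Riesz cone} if every set that recedes into it is a Riesz set.
\end{definition}

Riesz products show that a Riesz cone is \emph{antisymmetric}, i.e. $\Gamma\cap(-\Gamma)=\emptyset$. By Brummelhuis' theorem, $\Gamma$ is a Riesz cone if the closures of $\Gamma$ and $-\Gamma$ meet only at the origin. It is classical that half-spaces are Riesz cones too (cf. \cite{HL}). What has to be understood is the case when $\Gamma$ touches $-\Gamma$. Here the answer depends on curvature.

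\begin{thm}\label{smooth}
Let $n\geq2$ and suppose that $\R^n\setminus\{0\}$ is the disjoint union of open cones $\Gamma$, $-\Gamma$ and a $C^1$ hypersurface which is the boundary of each of them. Then $\Gamma$ is a Riesz cone if and only if $n=2$ or $\Gamma$ is a half-space.
\end{thm}

This may be read as a counterpart, for the F. and M. Riesz theorem, of Fefferman's theorem on the ball multiplier \cite{Fe}. The obstruction is local and requires no global assumption on the cone.

\begin{definition}
A unit vector $\nu$ is a \emph{contact normal} of $\Gamma$ if there is $\xi\neq0$ with the following property: for every compact set $C\subset\{\eta\colon\eta\cdot\nu>0\}$, both $R\xi+C$ and $-R\xi+C$ lie in $\Gamma$ for all large $R$.
\end{definition}

For instance, if near some point a $C^1$ hypersurface has $\Gamma$ on one side and $-\Gamma$ on the other, then its normal pointing into $\Gamma$ is a contact normal.

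\begin{thm}\label{curved}
If the set of contact normals of an open cone $\Gamma$ contains a non-constant continuous path, then $\Gamma$ is not a Riesz cone. Moreover, for every continuous $\omega>0$ with $\omega(t)=o(t)$ the set
\[
\Gamma_\omega=\{\xi\colon \dist(\xi,\R^n\setminus\Gamma)\geq\omega(|\xi|)\}
\]
contains the spectrum of a measure with non-zero singular part.
\end{thm}

Both theorems are derived from a characterization of Riesz cones by a single inequality (Theorem~\ref{criterion}). No such characterization is possible for Riesz sets in general, which form a non-Borel family \cite{Ta}.

The same methods apply to the sphere $\Sf\subset\C^n$, $n\geq2$, the main example in \cite{Br} and \cite{AW}. Let $\sigma$ be its normalized surface measure and let $L^2(\sigma)=\bigoplus_{p,q\geq0}H(p,q)$ be the decomposition into spherical harmonics of bidegree $(p,q)$ (\cite{Ru}, Chapter 12). The spectrum of a measure on $\Sf$ is the set of $(p,q)\in\Z_+^2$ for which its projection onto $H(p,q)$ is non-zero. We describe sectors of $\Z_+^2$ by the parameter
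\[
t(p,q)=\frac{p-q}{p+q}\in[-1,1],
\]
which changes sign under complex conjugation.

\begin{definition}
A set $\Lambda\subset\Z_+^2$ \emph{recedes into} $I\subset[-1,1]$ if, for every $r>0$, all but finitely many points of $\Z_+^2$ within distance $r$ of $\Lambda$ satisfy $t(p,q)\in I$.
\end{definition}

\begin{thm}\label{sphere}
Let $I\subset[-1,1]$ be a finite union of relatively open intervals. Every measure on $\Sf$ whose spectrum recedes into $I$ is absolutely continuous if and only if
\[
\overline I\cap(-\overline I)\subset\{0\}.
\]
\end{thm}

Theorem 2.1 in \cite{Br} covers the case of empty intersection. Thus the sectors may touch their reflections along the diagonal, and nowhere else.

Once absolute continuity is lost, one wants to know how singular the measure can be. Let $\dH(\mu)$ be the infimum of the Hausdorff dimensions of Borel sets $E$ with $\mu(E)\neq0$. Following \cite{RW}, a closed set $A$ is an \emph{$s$--Riesz set} if $\dH(\mu)\geq s$ whenever $\spec(\mu)\subset A$. In the situation of Brummelhuis' theorem we have $|\xi+\eta|\geq c|\xi|$ on the spectrum. A slight weakening of this condition halves the dimension, even if we give up cones altogether.

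\begin{thm}\label{dimension}
Let $n\geq1$ and $0<a<1$. Suppose that a closed set $A\subset\R^n$ satisfies
\begin{equation}\label{anti}
|\xi+\eta|\geq|\xi|\exp\big(-(\log|\xi|)^a\big)\quad\text{for all }\xi,\eta\in A\text{ with }|\xi|\text{ large enough}.
\end{equation}
Then $A$ is an $\frac n2$--Riesz set. There is a set satisfying \eqref{anti} for every $a$ which is not an $s$--Riesz set for any $s>\frac n2$.
\end{thm}

Let us compare these results with earlier work. If $A$ recedes into an antisymmetric cone, then $A\cap(\gamma-A)$ is bounded for every $\gamma$. Glicksberg \cite{Gl} proved that under this condition $|\mu|*|\mu|$ is absolutely continuous. It was long unknown whether sets with the latter property (small-$2$ sets) must be Riesz sets. Ohrysko \cite{Oh} recently gave a counterexample on compact groups, building the spectrum layer by layer. (The opposite claim of \cite{LU} is incompatible with his example and with ours.) In Theorems~\ref{smooth}--\ref{sphere} the set is given in advance, and the question is decided by its geometry. For constraints given by closed cones, dimension bounds from antisymmetry were obtained by Stolyarov \cite{Sto}, and the exponent $n/2$ occurs in a related estimate of Ayoush \cite{Ay}.

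We borrow several ideas. Removing finitely many frequencies by periodization goes back to Meyer \cite{Me}, the use of $L^p$ with $p<1$ to Shapiro \cite{Sh}, and the combination of positivity with weak type estimates to De Philippis and Rindler \cite{DR}. Besicovitch sets enter as in \cite{Fe}. The lower bound in Theorem~\ref{dimension} uses a version of the local entropy averages of Hochman and Shmerkin \cite{HS}, and the example modifies Kaufman's measure \cite{Ka}.

\section{Riesz cones and their properties}

Let $\TT_\Gamma$ be the space of trigonometric polynomials on $\T^n=\R^n/\Z^n$ all of whose frequencies lie in $\Gamma$. A \emph{density} is a non-negative $K\in L^1(\T^n)$ with mean one. We put
\[
h(K)=1-\int_{\T^n}\sqrt K,\qquad d_\Gamma(K)=\inf_{f\in\TT_\Gamma}\|1+f-K\|_1.
\]

\begin{thm}\label{criterion}
For an open cone $\Gamma$ the following are equivalent:
\begin{enumerate}
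\item $\Gamma$ is a Riesz cone;
\item there is $\delta>0$ such that $d_\Gamma(K)\geq\delta h(K)$ for every density $K$;
\item $\inf\{d_\Gamma(K)\colon h(K)\geq\frac12\}>0$.
\end{enumerate}
If they fail, then $\Gamma_\omega$ is not a Riesz set for any continuous $\omega>0$ with $\omega(t)=o(t)$.
\end{thm}

The following lemma recognizes singular limits. In it, $X$ is $\R^n$ or $\Sf$, and $(\varphi_j)$ is a fixed dense sequence in $C_0(X)$.

\begin{lem}\label{product}
Let $P_0,P_1,\dots\in C_0(X)$ be non-negative and integrable, with $\int P_0=1$ and $s_k=\int\sqrt{P_k}\to0$. Put $\psi_j=\min(1,\sqrt{P_j})$ and assume that
\begin{equation}\label{weak}
\Big|\int\psi\,(P_k-P_{k-1})\Big|\leq2^{-k-1}\quad\text{for }\psi\in\{1\}\cup\{\varphi_j,\psi_j\colon j<k\}.
\end{equation}
Then $P_k$ converges weak$^*$ to a non-zero singular measure.
\end{lem}

\begin{proof}
The masses $\int P_k$ stay in $[\frac12,\frac32]$ and converge to some $m$, and $P_k$ converges weak$^*$ to a measure $\rho\geq0$ of mass at most $m$. Since $(1-\psi_j)P_j\leq\sqrt{P_j}$, condition \eqref{weak} gives $\int\psi_j\,d\rho\geq\int P_j-s_j-2^{-j}\to m$. Hence $\rho$ has mass $m$ and $\psi_j\to1$ in $L^1(\rho)$. On the other hand $\int\psi_j\leq s_j\to0$.
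\end{proof}

\begin{proof}(of Theorem~\ref{criterion})
Clearly (2) implies (3). Assume that (1) fails. Let $\mu$ have spectrum receding into $\Gamma$ and singular part $\mu_s\neq0$, and put $\lambda=|\mu_s|/\|\mu_s\|$. Schwartz functions with compact spectrum are dense in $L^1(|\mu|)$. So, given $\epsilon>0$, one of them satisfies $\|\phi\mu-\lambda\|<\epsilon$. The spectrum of $\phi\mu$ lies in $\Gamma\cup B(0,R)$ for some $R$.

Take $L>R$ and push $\phi\mu$ and $\lambda$ forward to $\T^n$ by $x\mapsto Lx$. The image of $\phi\mu$ has Fourier coefficients $\widehat{\phi\mu}(Lm)$, which vanish unless $m\in\Gamma\cup\{0\}$. The image of $\lambda$ is a singular probability measure, so its Fej\'er means tend to $0$ in measure. Fej\'er means of high order therefore give $c+f$ with $f\in\TT_\Gamma$ and a density $K$ with $h(K)\geq\frac12$, such that $\|c+f-K\|_1<\epsilon$. Then $|c-1|<\epsilon$ and $d_\Gamma(K)<2\epsilon$. Thus (3) fails.

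Now assume that (2) fails. For each $j$ there are a density $K$ and $f\in\TT_\Gamma$ with $\|1+f-K\|_1<2^{-j}h(K)$. By approximation we may take $K$ to be a trigonometric polynomial. Repeating the $j$-th pair $\lceil1/h(K)\rceil$ times, we get a sequence $(K_k,f_k)$ with
\begin{equation}\label{sequence}
\sum_k h_k=\infty,\quad\sum_k\epsilon_k<\infty,\quad\text{where }h_k=h(K_k),\ \epsilon_k=\|1+f_k-K_k\|_1.
\end{equation}
Let $P_0\geq0$ be a Schwartz function with compact spectrum and integral one, and put
\[
P_k(x)=P_{k-1}(x)K_k(N_kx),\qquad u_k(x)=P_{k-1}(x)f_k(N_kx).
\]
Recall that $\int\Psi(x)G(Nx)\,dx\to\int\Psi\cdot\int_{\T^n}G$ as $N\to\infty$, for integrable $\Psi$ and continuous periodic $G$. So for $N_k$ large enough we have \eqref{weak} and
\[
\int\sqrt{P_k}\leq\Big(1-\frac{h_k}2\Big)\int\sqrt{P_{k-1}},\qquad\|u_k-(P_k-P_{k-1})\|_1\leq2\epsilon_k+2^{-k}.
\]
The spectrum of $u_k$ lies within a distance independent of $N_k$ from the frequencies of $f_k(N_k\cdot)$. As $\Gamma$ is an open cone and $\omega(t)=o(t)$, it lies in $\Gamma_\omega$ for large $N_k$. By Lemma~\ref{product}, $P_k$ tends to a non-zero singular measure $\rho$. Hence $\sum u_k$ converges weak$^*$ to the sum of $\rho$ and an integrable function, and the limit has spectrum in $\Gamma_\omega$. For $\omega(t)=1+\sqrt t$ this set recedes into $\Gamma$, so (1) fails.
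\end{proof}

\begin{cor}\label{kolmogorov}
Half-spaces, and antisymmetric finite unions of open sectors in $\R^2$, are Riesz cones.
\end{cor}

\begin{proof}
In both cases $1_\Gamma-1_{-\Gamma}$ agrees on $\Gamma\cup(-\Gamma)$ with a finite sum $\sum c_i\sgn(\xi\cdot\nu_i)$. In the plane we take the lines $\nu_i^\perp$ spanned by the boundary rays and choose $c_i$ to match the jumps. What remains is an odd function which is constant on the circle, hence zero.

Let $T$ be the multiplier $\frac12(1+\sum c_i\sgn(\xi\cdot\nu_i))$ on $\T^n$. Kolmogorov's inequality for conjugate functions (\cite{Ru2}, Section 8.7) gives $\int|Tu|^{1/2}\leq C\|u\|_1^{1/2}$. Let $f\in\TT_\Gamma$ and $\epsilon=\|1+f-K\|_1$. Then $f=T(f-\bar f)$ and $\|f-\bar f\|_1\leq2\epsilon$. Integrating the inequality $1\leq K^{1/2}+|f|^{1/2}+|1+f-K|^{1/2}$ we get $h(K)\leq C'\epsilon^{1/2}$, which gives (3).
\end{proof}

\section{Proofs}

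We start with two facts needed for Theorem~\ref{curved}. Put $Q=[0,1]^n$ and $\tilde Q=Q+2e_1$, and fix $b(x)=b_1(x_1)b_2(x_2,\dots,x_n)$, smooth and supported inside $Q$, with $0\leq b_1,b_2\leq1$ and $\int b^2\geq\frac12$. The first fact says that an analytic function can imitate $b$ everywhere except on $\tilde Q$.

\begin{lem}\label{analytic}
For every $\epsilon>0$ there is a function $a$ with $\hat a\in C_c^\infty(\{\eta_1>0\})$ and $\|a-b\|_{L^1(\R^n\setminus\tilde Q)}<\epsilon$.
\end{lem}

\begin{proof}
Functions $a_1$ with $\hat a_1\in C_c^\infty(0,\infty)$ are dense in $L^1(\R\setminus[2,3])$. Indeed, a bounded function which annihilates them is the boundary value of a bounded analytic function in a half-plane, and if it vanishes on $[2,3]$, then it is zero. Choose such an $a_1$ with $\|a_1-b_1\|_{L^1(\R\setminus[2,3])}<\epsilon/2$. Then choose $a_2$ with $\hat a_2\in C_c^\infty(\R^{n-1})$ and $\|a_1\|_1\|a_2-b_2\|_1<\epsilon/2$, and put $a=a_1\otimes a_2$.
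\end{proof}

The second fact lets us pile up many copies of the exceptional cube.

\begin{lem}\label{besicovitch}
Let $\mathcal N\subset S^{n-1}$ contain a non-constant continuous path. For every $\delta>0$ there are finitely many invertible affine maps $L_j$ of $\R^n$ such that
\begin{enumerate}
\item the linear part of $L_j$ maps $e_1$ to a multiple of some $\nu_j\in\mathcal N$;
\item the sets $L_jQ$ have disjoint interiors;
\item $|\bigcup_jL_j\tilde Q|\leq\delta\sum_j|L_jQ|$.
\end{enumerate}
\end{lem}

\begin{proof}
We shorten the path and rotate. Then for every $s$ in some interval $[s_0,s_1]$ the set $\mathcal N$ contains a multiple of a vector $(1,s,w(s))$, where $w(s)\in\R^{n-2}$ and $|w(s)|\leq1$.

Besicovitch's construction (\cite{St}, Chapter X, Theorem 1) gives, for any $\delta'>0$, finitely many planar rectangles $R_j=p_j+[0,1]u_j+[0,1]v_j$ with $|u_j|=1$ and disjoint interiors, such that $|\bigcup(R_j+2u_j)|\leq\delta'\sum|R_j|$. Discarding at most half of the total area, we may assume that the lines $\R u_j$ lie in one right angle. After a linear change of variables we have $u_j=t_j(1,s_j)$ with $s_j\in[s_0,s_1]$ and $|t_j|\leq C$, where $C$ depends only on $s_0,s_1$. For $x=(x_1,x_2,x'')$ put
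\[
L_jx=\big(p_j+x_1u_j+x_2v_j,\ x_1t_jw(s_j)+x''\big).
\]
Then (1) holds. The set $L_jQ$ projects onto $R_j$ and has measure $|R_j|$, which gives (2). Finally $L_j\tilde Q\subset(R_j+2u_j)\times[-3C-1,3C+1]^{n-2}$, which gives (3) for small $\delta'$.
\end{proof}

\begin{proof}(of Theorem~\ref{curved})
We show that condition (2) of Theorem~\ref{criterion} fails. Fix $\epsilon>0$ and take $a$ from Lemma~\ref{analytic}. Apply Lemma~\ref{besicovitch} to the set of contact normals, with $\delta=\epsilon^2/\|a\|_2^2$. Write $\tilde Q_j=L_j\tilde Q$, $S=\sum|L_jQ|$ and $b_j=b\circ L_j^{-1}$. One of the functions $a\circ L_j^{-1}$, $\bar a\circ L_j^{-1}$ has spectrum in $\{\eta\cdot\nu_j>0\}$, and we call it $a_j$. Let $\xi_j$ correspond to $\nu_j$ in the definition of a contact normal. After rescaling we may assume that the lengths $|\xi_j|$ are distinct. Put
\[
c_j(x)=\cos(2\pi R\,\xi_j\cdot x),\qquad f=\sum_ja_jc_j,\qquad g=\sum_jb_jc_j.
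\]
For large $R$ we have $\hat f\in C_c^\infty(\Gamma)$. The function $g$ is real, $|g|\leq1$, and $\|g\|_2^2\to\frac12\sum\|b_j\|_2^2\geq S/4$ as $R\to\infty$. Since $b_j=0$ on $\tilde Q_j$,
\[
f-g=\sum_j(a_j-b_j)1_{\R^n\setminus\tilde Q_j}c_j+\sum_ja_j1_{\tilde Q_j}c_j.
\]
The first sum has $L^1$ norm at most $\epsilon S$. The second is supported on a set of measure at most $\delta S$. By the Riemann--Lebesgue lemma, the square of its $L^2$ norm tends to $\frac12\sum\|a_j1_{\tilde Q_j}\|_2^2\leq\frac12\|a\|_2^2S$. By the Cauchy--Schwarz inequality its $L^1$ norm is at most $\epsilon S$ for large $R$. Hence, for large $R$,
\begin{equation}\label{gadget}
\|f-g\|_1\leq9\epsilon\|g\|_2^2.
\end{equation}

Subtracting from $f$ and $g$ their translates by one distant vector, we keep these properties and get $\int g=0$. They are also preserved by translations and dilations, so we may assume that $g$ is supported in $Q$. Let $f^\circ,g^\circ$ be the $\Z^n$--periodizations. Then $f^\circ\in\TT_\Gamma$, the function $K=1+g^\circ$ is a density, and $d_\Gamma(K)\leq\|f-g\|_1$. Since $\sqrt{1+t}\leq1+\frac t2-\frac{t^2}{12}$ for $|t|\leq1$, we have $h(K)\geq\|g\|_2^2/12>0$. By \eqref{gadget}, $d_\Gamma(K)\leq108\,\epsilon\,h(K)$.
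\end{proof}

\begin{proof}(of Theorem~\ref{smooth})
If $n=2$, then $\Gamma$ is a finite union of sectors, so both positive statements follow from Corollary~\ref{kolmogorov}. Let $n\geq3$ and let $\Gamma$ be a Riesz cone. Locally, the hypersurface has $\Gamma$ on one side and $-\Gamma$ on the other. By Theorem~\ref{curved} its normal is constant on each component. A component is conic, so it is an open and closed subset of a hyperplane with the origin removed. As $n\geq3$, it is all of this set, and two such sets cannot be disjoint. So there is only one component.
\end{proof}

On the sphere we use the operator $Tu(z)=\frac1i\frac d{dt}u(e^{it}z)|_{t=0}$ and the Laplacian. On $H(p,q)$ we have $T=p-q$ and $-\Delta=(p+q)(p+q+2n-2)$.

\begin{proof}(of Theorem~\ref{sphere})
\emph{Necessity.} Suppose that $c\in\overline I\cap(-\overline I)$ and $c\neq0$. Put $d=2n-1\geq3$ and
\[
\Gamma=\{\xi\in\R^d\setminus\{0\}\colon\xi_d/|\xi|\in I\}.
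\]
If $I$ meets $-I$, then $\Gamma$ is not antisymmetric. Otherwise $|c|<1$, and the circular cone $\xi_d=c|\xi|$ has $\Gamma$ on one side and $-\Gamma$ on the other. In both cases $\Gamma$ is not a Riesz cone, in the second by Theorem~\ref{curved}. So there are trigonometric polynomials $K_k,f_k$ on $\T^d$ satisfying \eqref{sequence}.

We start with $P_0=1$. Suppose that a smooth $P=P_{k-1}\geq0$ is given, and let $\theta>0$. By Vitali's theorem there are finitely many disjoint balls $B_i\subset\Sf$ of radius less than $\theta$, and functions $\chi_i\in C_c^\infty(B_i)$ with $0\leq\chi_i\leq1$, such that $\bigcup\{\chi_i=1\}$ carries at least half of $\int\sqrt P$. Let $\kappa_i\colon B_i\to\R^d$ be normal coordinates at the centre $z_i$ of $B_i$, with last axis in the direction $\sqrt{-1}\,z_i$. Put
\[
P_k=P+P\sum_i\chi_i\,\big(K_k(N\kappa_i)-1\big),\qquad v=P\sum_i\chi_i\,f_k(N\kappa_i).
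\]
Then $P_k\geq0$. The mean of $\sqrt{1+\chi(K_k-1)}$ over $\T^d$ is at most $1$ for $\chi\in[0,1]$, and equals $1-h_k$ for $\chi=1$. So for large $N$ we have \eqref{weak} and
\[
\int\sqrt{P_k}\leq\Big(1-\frac{h_k}3\Big)\int\sqrt P,\qquad\|v-(P_k-P)\|_1\leq2\epsilon_k+2^{-k}.
\]

It remains to correct the spectrum of $v$. This function is a linear combination of the functions $w=P\sum_i\chi_ie^{2\pi iN\xi\cdot\kappa_i}$, where $\xi$ runs over the frequencies of $f_k$. Differentiating, we get
\begin{align*}
\|(T-2\pi N\xi_d)w\|_2&\leq C\theta N+o(N),\\
\|(\Delta+4\pi^2N^2|\xi|^2)w\|_2&\leq C\theta N^2+o(N^2)
\end{align*}
as $N\to\infty$, where $C$ depends on $P$ and $f_k$ but not on $\theta$. Consider the set of $(p,q)$ with
\[
|p-q-2\pi N\xi_d|\leq\tau N,\qquad\big|p+q-2\pi N|\xi|\big|\leq\tau N.
\]
Fix $\tau$ so small that, for each $\xi$, the values of $t(p,q)$ on this set lie in a compact subset of $I$ independent of $N$. By Chebyshev's inequality, the part of $w$ with spectrum outside this set has $L^2$ norm at most $C'\theta/\tau+o(1)$. We choose $\theta$ small and then $N$ large, and we remove these parts. We get a polynomial $u_k$ with $\|u_k-v\|_1\leq2^{-k}$, such that $t(p,q)\in I$ within distance $k$ of its spectrum. By Lemma~\ref{product}, $\sum u_k$ converges weak$^*$ to a measure with non-zero singular part, and its spectrum recedes into $I$.

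\emph{Sufficiency.} Suppose that $\overline I\cap(-\overline I)\subset\{0\}$. Then $I$ and $-I$ are disjoint. Being finite unions of intervals, their parts in $(0,1]$ have disjoint closures. So there is a smooth, real, even function $m$ with $m(t)=\sgn t$ on $I$. Let $M$ act on $H(p,q)$ as multiplication by $m(t(p,q))$, and by $0$ on constants. By Strichartz's functional calculus \cite{Str}, used as in \cite{Br} and \cite{AW}, $M$ is a pseudodifferential operator of order zero. Hence it is of weak type $(1,1)$ and its kernel is smooth off the diagonal (\cite{St}, Chapter VI). Let $H=-i\sgn(p-q)$ be the conjugate function operator along the circles $\{e^{it}z\}$, and let $\langle u\rangle$ denote the average of $u$ over these circles. Both $M$ and $H$ preserve real functions. If $t(p,q)\in I$ on the spectrum of a smooth function $f$, then $Mf=iHf$, and so
\begin{equation}\label{MH}
H\RE f=M\IM f.
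\end{equation}

Let $\mu$ have spectrum receding into $I$, and suppose that $\mu_s\neq0$. Put $\lambda=|\mu_s|/\|\mu_s\|$, fix $0<\epsilon<1$, and choose a polynomial $\phi$ in $z,\bar z$ with $\|\phi\mu-\lambda\|<\epsilon$. Multiplication by $\phi$ moves the spectrum by a bounded distance. So $t(p,q)\in I$ at all but finitely many points of $\spec(\phi\mu)$. In particular $P=\langle\phi\mu\rangle$ is a polynomial, and $1-\epsilon\leq\|P\|_1\leq1+\epsilon$.

Average $\phi\mu$ and $\lambda$ over the $L$-th roots of unity, and then take harmonic Poisson integrals at a radius $r_L<1$. Call the resulting smooth functions $F_L$ and $K_L\geq0$. The averaged $\lambda$ is singular, so we can choose $r_L\to1$ with $\int\sqrt{K_L}\to0$. For large $L$,
\[
F_L=P_L+f_L,\qquad\|F_L-K_L\|_1\leq\epsilon,
\]
where $P_L=\langle F_L\rangle\to P$ uniformly, and on the spectrum of $f_L$ we have $t(p,q)\in I$ and $|p-q|\geq L$. Therefore $g_L=\IM f_L$ satisfies $\|g_L\|_1\leq2\epsilon$ and tends to $0$ weak$^*$.

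On each circle, $K_L+iHK_L$ is the boundary value of an analytic function which equals $\langle K_L\rangle$ at the centre. By subharmonicity and \eqref{MH},
\begin{equation}\label{subharmonic}
\langle K_L\rangle^{1/2}\leq\big\langle K_L^{1/2}\big\rangle+\big\langle|H(K_L-\RE F_L)|^{1/2}\big\rangle+\big\langle|Mg_L|^{1/2}\big\rangle.
\end{equation}
We multiply by $W=|P|^{1/2}$, which is constant on circles, integrate, and let $L\to\infty$. Below, $C$ depends only on $n$ and $I$. Since $\|P_L-\langle K_L\rangle\|_1\leq\epsilon$, the left side gives at least $1-C\epsilon^{1/2}-o(1)$. The first term on the right gives $o(1)$. The second gives at most $C\epsilon^{1/2}$, by Kolmogorov's inequality on each circle and the Cauchy--Schwarz inequality.

For the third term, cover $\Sf$ by finitely many balls $B_i$ whose doubles have bounded overlap. Take them so small that $\sum_i\sigma(B_i)\sup_{B_i}W^2\leq C$. Let $0\leq\chi_i\leq1$ be smooth, supported in $2B_i$ and equal to $1$ near $\overline{B_i}$. As $g_L\to0$ weak$^*$, the functions $M((1-\chi_i)g_L)$ tend to $0$ uniformly on $B_i$. The weak type estimate now gives
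\[
\int W|Mg_L|^{1/2}\leq C\sum_i\sup_{B_i}W\cdot\sigma(B_i)^{1/2}\|\chi_ig_L\|_1^{1/2}+o(1)\leq C\epsilon^{1/2}+o(1).
\]
Thus \eqref{subharmonic} yields $1\leq C\epsilon^{1/2}$, which is false for small $\epsilon$.
\end{proof}

For the dimension bound we observe a random point with increasing precision. The noise has compact spectrum, so conditioning on the observations moves the spectrum of $\mu$ by a controlled amount.

\begin{proof}(of Theorem~\ref{dimension})
\emph{The lower bound.} Let $\spec(\mu)\subset A$ and $\|\mu\|=1$, and write $\mu=v|\mu|$. Fix a probability density $\phi$ with spectrum in the unit ball and $\phi(z)\asymp(1+|z|)^{-n-1}$. It is obtained by convolving the last function with a non-negative Schwartz function with spectrum in that ball. We have
\begin{equation}\label{harnack}
\phi(z+y)\geq c\,\phi(z)\quad\text{for }|y|\leq1.
\end{equation}
Put $\phi_r=r^{-n}\phi(\cdot/r)$. Choose $\beta>1/(1-a)$, and let $r_k=e^{-k^\beta}$ and $\ell_k=(k+1)^\beta-k^\beta$. Note that $k^{a\beta}=o(\ell_k)$.

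Let $X$ have law $|\mu|$, and let $Z_1,Z_2,\dots$ have density $\phi$, all independent. Put $Y_k=X+r_kZ_k$ and $\FF_k=\sigma(Y_1,\dots,Y_k)$, and define
\[
w_k(x)=\prod_{j\leq k}\phi_{r_j}(Y_j-x),\qquad L_k=\int w_k\,d|\mu|,\qquad\nu_k=\frac{w_k\mu}{L_k}.
\]
Given $\FF_k$, the law of $X$ is $|\nu_k|$, and $Y_{k+1}$ has density $p_k=|\nu_k|*\phi_{r_{k+1}}$. Also $L_{k+1}=L_k\,p_k(Y_{k+1})$.

Since $Y_k\to X$ in probability, the martingale $\nu_k(\R^n)=\mathbb E(v(X)\,|\,\FF_k)$ converges to $v(X)$ almost surely. Hence there are unimodular numbers $c_k$ with
\[
\epsilon_k:=\big\|c_k\nu_k-|\nu_k|\big\|\leq\sqrt{2-2|\nu_k(\R^n)|}\to0\quad\text{almost surely}.
\]
The spectrum of $\nu_k$ lies within distance $\sum_{j\leq k}1/r_j\leq2/r_k$ of $A$. If it contains both $\xi$ and $-\xi$, then \eqref{anti} gives $|\xi|\leq R_k:=\exp(k^\beta+Ck^{a\beta}+C)$. So the Fourier transform $\hat\nu_k(\xi)\overline{\hat\nu_k(-\xi)}$ of $\nu_k*\overline{\nu_k}$ is supported in $B(0,R_k)$, and this measure has density at most $CR_k^n$. It differs from $|\nu_k|*|\nu_k|$ by at most $2\epsilon_k$ in norm. Consequently, for every open set $E$,
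\begin{equation}\label{sumset}
\Big(\int_Ep_k\Big)^2\leq\int_{E+E}p_k*p_k\leq2\epsilon_k+CR_k^n|E+E|.
\end{equation}

Fix $0<s<n/2$ and let $E_k=\{y\colon r_{k+1}^np_k(y)>e^{-s\ell_k}\}$. By \eqref{harnack}, a ball of radius $r_{k+1}$ centred in $E_k$ has $p_k$--mass at least $ce^{-s\ell_k}$. So $E_k$ is covered by $Ce^{s\ell_k}$ balls of radius $2r_{k+1}$, and
\[
R_k^n|E_k+E_k|\leq C\exp\big((2s-n)\ell_k+Ck^{a\beta}\big)\to0.
\]
Let $I_k$ be the indicator of the event $Y_{k+1}\in E_k$. By \eqref{sumset}, $\pi_k=\mathbb E(I_k\,|\,\FF_k)\to0$ almost surely. The martingale $\sum_k(k+1)^{-\beta}\ell_k(I_k-\pi_k)$ is bounded in $L^2$, because $(k+1)^{-\beta}\ell_k=O(1/k)$. Kronecker's lemma then gives $\sum_{k<m}\ell_kI_k=o(m^\beta)$ almost surely. As $r_{k+1}^np_k\leq\|\phi\|_\infty$ everywhere and $\beta>1$, we obtain
\[
\log\Big(L_m\prod_{j\leq m}r_j^n\Big)=\sum_{k<m}\log\big(r_{k+1}^np_k(Y_{k+1})\big)\leq-sm^\beta+o(m^\beta).
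\]
On the other hand, \eqref{harnack} gives
\[
L_m\prod_{j\leq m}r_j^n\geq|\mu|(B(X,r_m))\prod_{j\leq m}c\,\phi(Z_j).
\]
By the law of large numbers, the logarithm of the last product is $O(m)$. Hence $|\mu|(B(X,r_m))\leq r_m^{s-o(1)}$ almost surely. Since $\log r_{m+1}/\log r_m\to1$, the lower local dimension of $|\mu|$ is at least $s$ almost everywhere. By the mass distribution principle, $\dH(\mu)\geq s$.

\emph{Sharpness.} We first work on $\T$. Let $\Phi_M$ be the Fej\'er kernel, $\hat\Phi_M(m)=(1-|m|/M)_+$, and let $\Phi_M^-$ be its part with negative frequencies. Summation by parts gives $|\Phi_M^-(x)|\leq\min(M,1/|x|)$ for $|x|\leq\frac12$. Hence $|\Phi_M^-|\leq W_M:=C\sum_{2^j\leq M}\Phi_{2^j}$. This is a polynomial of degree less than $M$ with mean $O(\log M)$.

For $k\geq k_0$, with $k_0$ large, put $Q_k=\lceil\exp(\log^2k)\rceil$ and $M_k=Q_k^2$, and choose $k^2$ distinct primes $q\in(Q_k,2Q_k]$. Let $\tau_k$ be the average, over these $q$, of the uniform probability measures on $q^{-1}\Z/\Z$. Define
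\[
K_k=\tau_k*\Phi_{M_k},\qquad F_k=K_k-k^{-2}\Phi_{M_k}^-.
\]
An integer $m$ with $0<|m|<M_k$ is divisible by at most one of the primes. So $\hat K_k(m)=k^{-2}\hat\Phi_{M_k}(m)$ if it is divisible by one, and $\hat K_k(m)=0$ otherwise. Thus the non-zero frequencies of $F_k$ are the positive multiples of the primes and the negative non-multiples. In particular, no two of them are opposite.

Let $N_{k_0}=1$ and $N_{k+1}=4M_kN_k$. Then $\sum_{j<k}2M_jN_j\leq\frac23N_k$. So for polynomials $G_j$ of degree less than $2M_j$, the mean of a finite product $\prod G_j(N_jx)$ is the product of the means. Since $|F_k-K_k|\leq k^{-2}W_{M_k}$, the weak$^*$ limits
\[
\rho=\prod_kK_k(N_kx),\qquad\mu=\prod_kF_k(N_kx)
\]
exist, $\rho$ is a probability measure, and
\[
\|\mu-\rho\|\leq\prod_{k\geq k_0}(1+Ck^{-2}\log^2k)-1<1.
\]

The spectrum $\Lambda$ of $\mu$ consists of finite sums $\sum m_jN_j$, where $m_j$ is a frequency of $F_j$. Let $\xi,\eta\in\Lambda$ have digits $m_j,m_j'$, and let $k$ be the largest index with $m_k\neq0$. Then $m_k+m_k'\neq0$, so $|\xi+\eta|\geq N_k/3$. Also $N_k/2\leq|\xi|\leq2M_kN_k$. Therefore, for large $|\xi|$,
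\begin{equation}\label{loglog}
|\xi+\eta|\geq|\xi|\exp\big(-C(\log\log|\xi|)^2\big).
\end{equation}

Let $U_k$ and $U_k'$ be the neighbourhoods of the support of $\tau_k$ of radii $k^2/M_k$ and $k^2/(2M_k)$. The polynomial $\psi=\Phi_{M_k}*1_{\T\setminus U_k'}$ is non-negative, and it is at least $\frac12$ outside $U_k$. Using $\int_{|x|>t}\Phi_M\leq C/(Mt)$ we get
\[
\rho\{x\colon N_kx\notin U_k\}\leq2\int\psi(N_kx)\,d\rho=2\int\psi K_k\leq Ck^{-2}.
\]
By the Borel--Cantelli lemma, the increasing sets $E_l=\{x\colon N_kx\in U_k\text{ for all }k\geq l\}$ exhaust $\rho$. As $\|\mu-\rho\|<1$, we have $\mu(E)\neq0$ for some $E=E_l$. Divide $\T$ into $N_k$ equal arcs. For $k\geq l$, each of them contains at most $Ck^4Q_k$ arcs of the next generation that meet $E$. Hence $E$ is covered by $N_m^{1/2+o(1)}$ arcs of length $1/N_m$, and $E^n$ has dimension at most $n/2$.

Finally, extend $\mu^{\otimes n}$ periodically to $\R^n$, and multiply it by a strictly positive Schwartz function with spectrum in the unit ball. The resulting finite measure has non-zero restriction to $E^n$, so its dimension is at most $n/2$. Its spectrum lies within distance $1$ of $\Lambda^n$. Applying \eqref{loglog} to the largest coordinate of $\xi$, we see that the spectrum satisfies \eqref{anti} for every $a$.
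\end{proof}

\section{Examples}

\begin{example}
Let $p(\xi)=\xi_1^3+\xi_2^3+\xi_3^3$ and $0<\delta<1$. By Brummelhuis' theorem, $\{p\geq c|\xi|^3\}$ is a Riesz set for every $c>0$. On the cone $\Gamma=\{p>0\}$ we have $p(\xi)\asymp|\xi|^2\dist(\xi,\R^3\setminus\Gamma)$. So, by Theorem~\ref{curved}, $\{p\geq|\xi|^{3-\delta}\}$ is not a Riesz set. In contrast, by Corollary~\ref{kolmogorov}, the planar set $\{\xi_1\xi_2(\xi_1+\xi_2)\geq|\xi|^{3-\delta}\}$ is a Riesz set.
\end{example}

\begin{example}
Let $n\geq3$ and write $\xi=(\xi',\tau)$. The interior of the forward light cone, $\{\tau>|\xi'|\}$, and the lower half of the spacelike region, $\{-|\xi'|<\tau<0\}$, are Riesz cones, because each lies in a half-space. Their union is antisymmetric but is not a Riesz cone.
\end{example}

\begin{example}
For $I=(-\frac12,-\frac14)\cup(\frac12,1]$, Theorem~\ref{sphere} gives a measure on $\Sf$ which is not absolutely continuous, although its spectrum is disjoint from its reflection. This spectrum avoids a sector around the diagonal, so the measure has dimension at least $2n-2$ by \cite{AW}. For $I=[-1,-\frac12)\cup(0,\frac14)$ we do get absolute continuity, although the sectors lie on both sides of the diagonal and touch their reflections.
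\end{example}

Our arguments do not decide the following two problems.

\begin{qu}
Is every antisymmetric polyhedral cone a Riesz cone? In particular, is $\{\xi\in\R^3\colon\xi_1\xi_2\xi_3>0\}$ one?
\end{qu}

\begin{qu}
Does the bound $n/2$ in Theorem~\ref{dimension} hold whenever $A\cap(\gamma-A)$ is bounded for every $\gamma$?
\end{qu}

\begin{thebibliography}{Ru2}

\bibitem[Ay]{Ay} R. Ayoush, \emph{On finite configurations in the spectra of singular measures}, arXiv:2108.12036.

\bibitem[AW]{AW} R. Ayoush and M. Wojciechowski, \emph{Microlocal approach to the Hausdorff dimension of measures}, Adv. Math. 395 (2022).

\bibitem[Br]{Br} R. G. M. Brummelhuis, \emph{A microlocal F. and M. Riesz theorem with applications}, Rev. Mat. Iberoamericana 5 (1989), 21--36.

\bibitem[DR]{DR} G. De Philippis and F. Rindler, \emph{On the structure of $\mathcal A$-free measures and applications}, Ann. of Math. 184 (2016), 1017--1039.

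\bibitem[Fe]{Fe} C. Fefferman, \emph{The multiplier problem for the ball}, Ann. of Math. 94 (1971), 330--336.

\bibitem[Gl]{Gl} I. Glicksberg, \emph{Fourier--Stieltjes transforms with small supports}, Illinois J. Math. 9 (1965), 418--427.

\bibitem[HL]{HL} H. Helson and D. Lowdenslager, \emph{Prediction theory and Fourier series in several variables}, Acta Math. 99 (1958), 165--202.

\bibitem[HS]{HS} M. Hochman and P. Shmerkin, \emph{Local entropy averages and projections of fractal measures}, Ann. of Math. 175 (2012), 1001--1059.

\bibitem[Ka]{Ka} R. Kaufman, \emph{On the theorem of Jarn\'ik and Besicovitch}, Acta Arith. 39 (1981), 265--267.

\bibitem[LU]{LU} A. T.-M. Lau and A. \"Ulger, \emph{Small-2 sets are Riesz sets}, arXiv:2606.30570.

\bibitem[Me]{Me} Y. Meyer, \emph{Spectres des mesures et mesures absolument continues}, Studia Math. 30 (1968), 87--99.

\bibitem[Oh]{Oh} P. Ohrysko, \emph{Strongly small-2 sets that are not Riesz sets on compact abelian groups}, arXiv:2609.12628.

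\bibitem[RW]{RW} M. Roginskaya and M. Wojciechowski, \emph{Singularity of vector valued measures in terms of Fourier transform}, J. Fourier Anal. Appl. 12 (2006), 213--223.

\bibitem[Ru]{Ru} W. Rudin, \emph{Function theory in the unit ball of $\C^n$}, Springer, 1980.

\bibitem[Ru2]{Ru2} W. Rudin, \emph{Fourier analysis on groups}, Interscience, 1962.

\bibitem[Sh]{Sh} J. H. Shapiro, \emph{Subspaces of $L^p(G)$ spanned by characters: $0<p<1$}, Israel J. Math. 29 (1978), 248--264.

\bibitem[St]{St} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem[Sto]{Sto} D. Stolyarov, \emph{Dimension estimates for vectorial measures with restricted spectrum}, arXiv:2010.14961.

\bibitem[Str]{Str} R. S. Strichartz, \emph{A functional calculus for elliptic pseudo-differential operators}, Amer. J. Math. 94 (1972), 711--722.

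\bibitem[Ta]{Ta} V. Tardivel, \emph{Ensembles de Riesz}, Trans. Amer. Math. Soc. 305 (1988), 167--174.

\end{thebibliography}

\end{document}
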